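# Counting high excursions of Gaussian fields without Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayet found the asymptotic expected number of components of a high excursion set, and of a high level set, of a Gaussian field on a stratified set. He also showed that most components are balls, respectively spheres. His proof uses stratified Morse theory and random matrix estimates. We give a short proof that uses neither and needs less from the field. The lower bound integrates the inverse volume of a component. The upper bound counts the points where the level set is tangent to a level set of an independent copy of the field. We also show that a finiteness assumption used tacitly in the original proof cannot simply be dropped.

## 1. Statement and background

Let $X$ be a $C^3$ manifold of dimension $n\ge1$, without boundary. Let $f$ be a centred Gaussian field on $X$ such that

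$$f\text{ is a.s. }C^2,\qquad \mathbb E f(x)^2=1,\qquad g:=\mathbb E[df\otimes df]\text{ is positive definite.}\tag{H}$$

Volumes and curvatures refer to the metric $g$.

Let $M\subset X$ be a compact set partitioned into finitely many $C^2$ submanifolds, called strata. The union $\Omega$ of the $n$-dimensional strata is open in $X$, and $\Gamma=M\setminus\Omega$ is compact. Put

$$E_u=M\cap\{f\ge u\},\qquad Z_u=M\cap\{f=u\},\qquad m(u)=\frac{\operatorname{vol}(\Omega)}{(2\pi)^{(n+1)/2}}\,u^{n-1}e^{-u^2/2}.$$

Write $N(\cdot)$ for the number of connected components, and $N_\Sigma(\cdot)$ for the number of components diffeomorphic to $\Sigma$. If $\mathrm{II}_S$ denotes the second fundamental form of a stratum $S$, set

$$K=N(M)+N(\Gamma)+\sum_{\dim S\ge1}\int_S(1+|\mathrm{II}_S|)^{\dim S-1}\,d\mathrm{vol}.$$

**Theorem.** *Let $Q$ be $N_{\mathbb B^n}(E_u)$ or $N(E_u)$, or, if $n\ge2$, $N_{\mathbb S^{n-1}}(Z_u)$ or $N(Z_u)$. For all $u\ge1$,*

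$$|\mathbb EQ-m(u)|\le CK\,u^{n-2}e^{-u^2/2}.$$

*The quantities $C<\infty$ and $K$ depend only on the stratified set $M\subset X$ and on the 4-jet of the covariance along the diagonal. In particular, if $\Omega\neq\emptyset$ and $K<\infty$, then*

$$\mathbb EQ=m(u)\bigl(1+O(1/u)\bigr).$$

### Relation to Gayet's theorem

This gives the main result of [G], Theorem 1.2, including its assertion about the 4-jet. Two points in the printed statement need correction.

First, Gayet deduces that result from his Theorem 5.3, whose constants involve the volumes of the strata and $s(M)=\max_S\sup|\mathrm{II}_S|$. His proof treats these as finite. When they are finite, so is $K$ (Section 6). This covers manifolds with boundary or corners, and polytopes. Finiteness does not follow from the hypotheses listed in his Theorem 1.2, however: Section 6 gives a set satisfying them with $\mathbb EN(E_u)=\infty$ for every $u$.

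Second, the level-set assertion requires $n\ge2$. For $n=1$, Rice's formula gives $\mathbb EN(Z_u)=2m(u)$.

The further results of [G] (positive codimension, Betti numbers, exponential refinements and spin glasses) are not treated here.

### Previous work

The planar stationary case follows from bounds of Swerling [S] and of Beliaev, McAuley and Muirhead [BMM]. The only proof of the general theorem that I know is Gayet's. It follows the topology of $E_u$ and $Z_u$ through each critical value, using Goresky–MacPherson stratified Morse theory and Mayer–Vietoris sequences. It then integrates over the eigenvalues of the Hessian to show that high critical points other than maxima are rare.

The paraboloid shape of a high peak is classical, going back to Nosko and Lindgren; see [A, Chapter 6]. For fields on open subsets of $\mathbb R^n$, Cheng, He and Shi [CHS, Theorem 3.5] recently proved that the component of a high local maximum is convex with Palm probability $1-O(e^{-cu^2})$. That result does not by itself control the lower strata or the total number of level-set components. It also assumes a Hölder bound on the Hessian, which the 4-jet does not control.

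### What is new

We squeeze all four counts between the same two quantities, whose means are estimated by one short computation each. No critical points of $f$ are counted, and no Morse theory, homology or random matrix theory is used.

Several assumptions of [G] are no longer needed: the $C^8$ covariance, the nondegeneracy of the Hessian, and the conditions called "gentle boundaries", "mild local connectivity" and "mild nodal topology".

The underlying counting ideas are old. Counting components by inverse volume comes from Aldous's clumping heuristic [Al]. Bounding components by tangencies or total curvature appears in [S], [CL], [GW] and [L]. Here the two methods give matching constants.

## 2. Tools

Besides Gaussian regression, we use two standard facts.

**Kac–Rice formula** [AAL, Theorem 2.2]. Let $U\subset\mathbb R^d$ be open. Let $\Phi:U\to\mathbb R^d$ be a Gaussian field with $C^1$ paths, such that each $\Phi(z)$ has a density $p_z$. For every $b\in\mathbb R^d$ and every Borel set $V\subset U$,

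$$\mathbb E\,\#\{z\in V:\Phi(z)=b\}=\int_V\mathbb E\bigl[\,|\det D\Phi(z)|\bigm|\Phi(z)=b\bigr]\,p_z(b)\,dz.$$

**Morrey's inequality** [EG, §4.5.3]. If $q$ is $C^1$ on $B=\bar B(0,R)\subset\mathbb R^n$ and $p>n$, then

$$\sup_B|q-q(0)|\le C_{n,p}\,R\Bigl(\frac1{|B|}\int_B|Dq|^p\Bigr)^{1/p}.$$

**Charts.** Cover $M$ by finitely many relatively compact charts, and recentre them by affine maps. We obtain $r_0\in(0,1]$ and $\Lambda<\infty$ such that every $x\in M$ is the origin of a chart in which

$$g(0)=I,\qquad \mathbb E|Df(y)|^2+\mathbb E|D^2f(y)|^2\le\Lambda^2\quad\text{for }|y|\le r_0.\tag{1}$$

These conditions involve the field only through the 4-jet of its covariance on the diagonal. In Sections 2–5, the constants $C$ and $O(\cdot)$ depend only on $n$, $r_0$ and $\Lambda$.

Local $C^2$ norms of $f$ have all moments, by Fernique's theorem, so we may differentiate under expectations. Thus (1) gives $g(y)=I+O(|y|)$. Differentiating $\mathbb Ef^2=1$ gives

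$$\mathbb E[f\,Df]=0,\qquad \mathbb E[f\,D^2f]=-g.\tag{2}$$

In particular, $(f(0),Df(0))$ is a standard Gaussian vector in $\mathbb R^{n+1}$.

## 3. Lower bound: caps

A *cap* is a component $A$ of $\{f\ge u\}\subset X$ that is diffeomorphic to a closed $n$-ball and satisfies $A\cap\{f=u\}=\partial A$. Let $N_{\rm cap}$ be the number of caps that meet $\Omega$.

**Lemma 1.** *For $u\ge1$, we have $\mathbb EN_{\rm cap}\ge(1-C/u)\,m(u)$.*

*Proof.* Put $W(x)=1/\operatorname{vol}(A)$ if $x$ lies in a cap $A$, and $W(x)=0$ otherwise. Then

$$N_{\rm cap}\ge\int_\Omega W\,d\mathrm{vol},$$

so it suffices to bound $\mathbb EW(x)$ from below for a fixed $x\in\Omega$.

Work in the chart (1) at $x$. Condition on $t=f(0)>u$ and $\xi=Df(0)$, and define

$$\rho=\sqrt{2u(t-u)+|\xi|^2},\qquad r=\rho/u,\qquad c=\xi/u.$$

Then $|c|\le r$. Define $w$ by

$$f(y)=u+\frac u2\bigl(r^2-|y-c|^2\bigr)+w(y).$$

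It satisfies $w(0)=0$, $Dw(0)=0$ and $D^2w=D^2f+uI$. If $w$ vanished, the component of $x$ would be the ball $\bar B(c,r)$, of Euclidean volume $\omega_nr^n$. We claim that

$$\mathbb E[W(x)\mid t,\xi]\ge\frac1{\omega_nr^n}\Bigl(1-C\,\frac{1+\rho}u\Bigr).\tag{3}$$

We may assume $3r\le r_0$, since otherwise the right side is negative once $C\ge3/r_0$. Set

$$B=\bar B(0,3r),\qquad \varepsilon=\frac1{ur}\sup_B|Dw|.$$

*Step 1: if $\varepsilon$ is small, then $x$ lies in a cap.* For a unit vector $v$ and $0\le s\le2$, the point $c+srv$ lies in $B$. Since $|w|\le3\varepsilon ur^2$ on $B$, the function $\phi_v(s)=\frac{2}{ur^2}\bigl(f(c+srv)-u\bigr)$ satisfies

$$|\phi_v(s)-(1-s^2)|\le6\varepsilon,\qquad|\phi_v'(s)+2s|\le2\varepsilon.$$

Suppose $\varepsilon\le1/10$. Then $\phi_v>0$ on $[0,\frac12]$, $\phi_v'<0$ on $[\frac12,2]$, and $\phi_v(2)<0$. So $\phi_v$ has exactly one zero $\sigma(v)$, and $\frac12<\sigma(v)\le\sqrt{1+6\varepsilon}$. By the implicit function theorem, $\sigma$ is as smooth as $f$. Hence

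$$A=\{c+srv:\ |v|=1,\ 0\le s\le\sigma(v)\}$$

is a cap. An explicit diffeomorphism from the unit ball is

$$sv\mapsto c+r\bigl(\tfrac s2+\chi(s)(\sigma(v)-\tfrac12)\bigr)v,$$

where $\chi$ is smooth, nondecreasing, zero near $0$, and $\chi(1)=1$.

The cap contains $x$, because $|c|\le r$ and $t>u$. Its volume is at most $\omega_nr^n(1+6\varepsilon)^{n/2}(1+Cr)$. Therefore

$$W(x)\ge\frac{1-C\varepsilon-Cr}{\omega_nr^n}.\tag{4}$$

Taking $C\ge10$ makes (4) true for $\varepsilon>1/10$ as well.

*Step 2: $\varepsilon$ is small on average.* Let $y\in B$. Given $(t,\xi)$, the matrix $D^2w(y)$ is Gaussian. Its entries have variance at most $\Lambda^2$, and its mean is

$$uI+t\,\mathbb E[f(0)D^2f(y)]+\sum_i\xi_i\,\mathbb E[\partial_if(0)D^2f(y)].$$

The last sum is $O(|\xi|)$. Since $\|f(y)-f(0)\|_{L^2}\le\Lambda|y|$, (2) gives

$$\mathbb E[f(0)D^2f(y)]=-g(y)+O(r)=-I+O(r).$$

The mean is therefore $O\bigl((t-u)+tr+|\xi|\bigr)$. This is $O(\rho)$, because

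$$t-u\le\rho r/2\le\rho,\qquad tr=\rho+(t-u)r\le2\rho,\qquad|\xi|\le\rho.$$

Apply Morrey's inequality to $Dw$ with $p=n+1$, and then Jensen's inequality:

$$\mathbb E[\varepsilon\mid t,\xi]\le\frac Cu\Bigl(\frac1{|B|}\int_B\mathbb E\bigl[|D^2w|^p\bigm|t,\xi\bigr]\Bigr)^{1/p}\le C\,\frac{1+\rho}u.$$

Together with (4), this proves (3).

*Step 3: integration.* Change variables from $(t,\xi)$ to $(\rho,\xi)$. The region $t>u$ becomes $|\xi|<\rho$, and

$$dt=\frac{\rho\,d\rho}u,\qquad t^2+|\xi|^2=u^2+\rho^2+(t-u)^2\le u^2+\rho^2+\frac{\rho^4}{4u^2}.$$

Since $W\ge0$, we may take the positive part in (3) and use $(1-a)_+e^{-b}\ge1-a-b$ for $a,b\ge0$. Integration over $\xi$ contributes $\omega_n\rho^n$, which turns the factor $1/(\omega_nr^n)$ into $u^n$. Thus

$$\mathbb EW(x)\ge\frac{u^{n-1}e^{-u^2/2}}{(2\pi)^{(n+1)/2}}\int_0^\infty\Bigl(1-C\,\frac{1+\rho}u-\frac{\rho^4}{8u^2}\Bigr)\rho\,e^{-\rho^2/2}\,d\rho.$$

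The integral is $1-O(1/u)$. Integrating over $x\in\Omega$ finishes the proof. ∎

## 4. Upper bound: tangencies

Let $h$ be an independent copy of $f$. For a stratum $S$ of dimension $j\ge1$, let $T_S$ be the number of pairs $(x,\theta)\in S\times[0,\pi)$ such that

$$f(x)=u,\qquad\cos\theta\,\nabla^Sf(x)+\sin\theta\,\nabla^Sh(x)=0.$$

Here $\nabla^S$ is the gradient along $S$. We call such an $x$ a *tangency point*.

**Lemma 2.** *Let $u\ge1$ and $\kappa=1+|\mathrm{II}_S|$. Almost surely $u$ is a regular value of $f|_S$. Moreover,*

$$\mathbb ET_S\le\frac{e^{-u^2/2}}{(2\pi)^{(j+1)/2}}\int_S\bigl(2u^{j-1}+Cu^{j-2}\kappa^{j-1}\bigr)\,d\mathrm{vol}.$$

*Proof.* Put $F=f\cos\theta+h\sin\theta$ and $\eta=\partial_\theta\nabla^SF$. We apply Kac–Rice, in charts of $S$, to $\Phi(x,\theta)=(\nabla^SF,f)$ at the value $(0,u)$.

A change of frame for $\nabla^SF$ multiplies the Jacobian and the Gaussian density by reciprocal factors. We may therefore compute the integrand with respect to $d\mathrm{vol}\,d\theta$ in an orthonormal basis of $T_xS$. In that basis $(f,\nabla^SF,\eta)$ is standard Gaussian in $\mathbb R^{1+2j}$. So the density of $\Phi$ at $(0,u)$ is $(2\pi)^{-(j+1)/2}e^{-u^2/2}$.

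The Hessian of $F|_S$ is $H=\nabla^2F|_{TS}+dF\circ\mathrm{II}_S$. By (1) and (2), its entries have standard deviation $O(\kappa)$, and $\mathbb E[fH]=-\cos\theta\,I$. Conditionally on $\Phi=(0,u)$, the vector $\eta$ is still standard Gaussian, and

$$\nabla^Sf=-\sin\theta\,\eta,\qquad H=-u\cos\theta\,I+R,$$

where $R$ is centred Gaussian with entries of standard deviation $O(\kappa)$. Taking the first basis vector parallel to $\eta$, we find

$$|\det D\Phi|=\left|\det\begin{pmatrix}H&\eta\\-\sin\theta\,\eta^{\mathsf T}&0\end{pmatrix}\right|=\sin\theta\,|\eta|^2\,\bigl|\det(H|_{\eta^\perp})\bigr|\le\sin\theta\,|\eta|^2\bigl(u|\cos\theta|+\|R\|\bigr)^{j-1}.$$

Expand the power, and use $\mathbb E|\eta|^2=j$ and Cauchy–Schwarz. The conditional mean is at most

$$j\,u^{j-1}|\cos\theta|^{j-1}\sin\theta+Cu^{j-2}\kappa^{j-1}.$$

The bound follows because $\int_0^\pi j|\cos\theta|^{j-1}\sin\theta\,d\theta=2$.

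Finally, Kac–Rice on the null set $S\times\{0\}$ shows that almost surely no solution has $\theta=0$. This says that $u$ is a regular value of $f|_S$. ∎

## 5. Proof of the theorem

We may assume $K<\infty$. Almost surely, $u$ is a regular value of $f$ on every stratum of positive dimension, and $f\ne u$ on the countably many points of the other strata. We work on this event.

Let $T_\Omega$ and $T_\Gamma$ be the sums of $T_S$ over the positive-dimensional strata in $\Omega$ and in $\Gamma$. For $L\in\{M,\Gamma\}$, let $J_L$ be the number of components of $L$ on which $f>u$ everywhere. Put

$$\Delta=T_\Gamma+J_\Gamma+J_M.$$

The strata in $\Gamma$ have dimension at most $n-1$, and $\mathbb P(f(x)>u)\le u^{-1}e^{-u^2/2}$. So Lemma 2 gives

$$\mathbb E\Delta\le CKu^{n-2}e^{-u^2/2},\qquad\tfrac12\mathbb ET_\Omega\le m(u)+CKu^{n-2}e^{-u^2/2}.$$

By these bounds and Lemma 1, it suffices to prove

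$$\boxed{\,N_{\rm cap}-\Delta\ \le\ Q\ \le\ \tfrac12T_\Omega+\Delta.\,}\tag{5}$$

We use two observations, valid for $L\in\{M,\Gamma\}$.

**(a)** *Each component $Y$ of $L\cap\{f=u\}$ contains a tangency point, and at least two unless $Y$ is a single point.*

Indeed, $h$ attains its maximum and minimum on the compact set $Y$. Let $x$ be such an extremum and $S$ its stratum. A neighbourhood of $x$ in the manifold $S\cap\{f=u\}$ lies in $Y$. By Lagrange's rule, $\nabla^Sh(x)$ is a multiple of $\nabla^Sf(x)$.

**(b)** *Each component $A$ of $L\cap\{f\ge u\}$ either contains a component of $L\cap\{f=u\}$ or is counted by $J_L$.*

Indeed, suppose $f>u$ on $A$. A component of a compact Hausdorff space is the intersection of the clopen sets containing it. So $A$ lies in a clopen subset of $L\cap\{f\ge u\}$ on which $f>u$. That subset is also clopen in $L$, so $A$ is a component of $L$.

Taking $L=\Gamma$, we see that $\Gamma\cap\{f=u\}$ and $\Gamma\cap\{f\ge u\}$ each have at most $T_\Gamma+J_\Gamma$ components. Hence at most $T_\Gamma+J_\Gamma$ caps meet $\Gamma$. The same bound holds for the components of $E_u$, and for those of $Z_u$.

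*Lower bound in (5).* A cap that meets $\Omega$ and misses $\Gamma$ lies in $\Omega$, since it is connected and $\partial\Omega\subset\Gamma$. It is then a ball component of $E_u$. If $n\ge2$, its boundary is a sphere component of $Z_u$.

*Upper bound in (5).* It remains to count the components contained in $\Omega$. Let $n\ge2$. Such a component of $Z_u$ is a hypersurface, so by (a) it contains two tangency points. There are thus at most $T_\Omega/2$ of them. By (b), at most $T_\Omega/2+J_M$ components of $E_u$ lie in $\Omega$.

If $n=1$, a component of $E_u$ in $\Omega$ that is not counted by $J_M$ is an arc. Its two endpoints are tangency points, so the same bound holds.

This proves (5) and the theorem. ∎

## 6. The finiteness of $K$

This section justifies the comparison with [G] made in Section 1. It is not used in the proof above.

### $K$ is finite whenever Gayet's constants are

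Let $M$ be a compact Whitney stratified set whose strata have finite volume and bounded second fundamental form. The integrals in $K$ are then finite. It remains to see that each $L\in\{M,\Gamma\}$ has finitely many components.

If not, distinct components $L_k$ accumulate at a point $p\in L$ that lies in none of them. In a chart at $p$, choose $y_k\in L_k$ nearest to $p$. After passing to a subsequence, all $y_k$ lie in one stratum $S$. Then $y_k\to p$ and $y_k-p\perp T_{y_k}S$. If $p\in S$, this contradicts the smoothness of $S$. If $p\notin S$, it contradicts Whitney's condition that limiting secants lie in limiting tangent spaces.

### Some finiteness assumption is necessary

Besides the Whitney condition, the hypotheses on $M$ printed in [G, Theorem 1.2] for $N(E_u)$ are the following.

- *Gentle boundaries:* for each $j$-dimensional stratum $S$, the set $\bar S\setminus S$ has finite $(j-1)$-dimensional Hausdorff measure.
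- *Mild local connectivity:* the lower parts $B_N(x,\nu)$ of the normal Morse data have boundedly many components. Here $B_N(x,\nu)$ is the section of a normal slice of $M$ at $x$, of small radius $\delta$, by the hyperplane $\{\nu=-\epsilon\}$, with $0<\epsilon\ll\delta$.

**Proposition.** *There is a compact three-dimensional Whitney stratified set $M\subset\mathbb R^3$, satisfying both conditions, such that $\mathbb EN(E_u)=\infty$ for every $u$ and every field on $\mathbb R^3$ satisfying (H).*

*Proof.* Fix a smooth function $\beta:\mathbb R^2\to[0,1]$, supported in the open unit disc, with $\beta(0)=1$. For large $k$, put $a_k=4^{-k}$ and $\ell_k=a_k^6$. In the annulus $2^{-k}<|y|<2^{1-k}$, choose

$$n_k\asymp a_k/\ell_k^2=a_k^{-11}$$

disjoint closed discs of radius $\ell_k$. On such a disc, with centre $p$, set

$$\psi(y)=a_k\ell_k\,\beta\bigl((y-p)/\ell_k\bigr),$$

and set $\psi=0$ elsewhere. Then $\psi$ is $C^1$, it is smooth away from $0$, and $|D\psi(y)|=O(|y|^2)$.

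Let $M$ be a compact domain that equals $\{z\le\psi(y)-|y|^2\}$ near the origin and has smooth boundary elsewhere. Its strata are the origin, the rest of $\partial M$, and the interior. Since $\partial M$ is a compact $C^1$ surface, this stratification is Whitney and has gentle boundaries.

Away from the origin, $B_N$ is empty or a point. At the origin, it is a slightly perturbed half-disc if the cutting plane is not horizontal. If the plane is horizontal, it is empty or star-shaped, because $\psi(y)-|y|^2$ decreases along rays near $0$. So $B_N$ always has at most one component.

Now replace the coordinate $z$ by $z+|y|^2$, so that $M=\{z\le\psi(y)\}$ near the origin. Fix one disc, with centre $p$ and parameters $a=a_k$, $\ell=\ell_k$. Consider the event that, at $(p,0)$,

$$\tfrac13a\ell\le u-f\le\tfrac23a\ell,\qquad|\partial_yf|\le a/6,\qquad1\le\partial_zf\le2,$$

and that $\|D^2f\|\le a/(6\ell)$ throughout the unit ball.

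The density of $(f,Df)$ is locally bounded below, so the first three conditions hold with probability at least $c_ua^3\ell=c_ua^9$, where $c_u>0$. By Markov's inequality, the last condition fails with probability $O(\ell^2/a^2)=O(a^{10})$. For large $k$, the event therefore has probability at least $c_ua^9/2$.

On this event, the first-order Taylor remainder within distance $\ell$ of $(p,0)$ is at most $a\ell/12$. Hence $f<u$ on the base $\{|y-p|\le\ell,\ z=0\}$ of the bump, while $f>u$ at its summit $(p,a\ell)$. The bump thus contains a whole component of $E_u$. Summing over the bumps with $k\ge k_0$, for $k_0$ large,

$$\mathbb EN(E_u)\ge\frac{c_u}2\sum_{k\ge k_0}n_ka_k^9=\infty.\qquad∎$$

## References

[A] R. J. Adler, *The Geometry of Random Fields*, Wiley, 1981.

[Al] D. Aldous, *Probability Approximations via the Poisson Clumping Heuristic*, Springer, 1989.

[AAL] D. Armentano, J.-M. Azaïs and J. R. León, *On a general Kac–Rice formula for the measure of a level set*, Ann. Appl. Probab. (2025); arXiv:2304.07424.

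[BMM] D. Beliaev, M. McAuley and S. Muirhead, *On the number of excursion sets of planar Gaussian fields*, Probab. Theory Related Fields 178 (2020); arXiv:1807.10209.

[CHS] D. Cheng, Z. He and H. Shi, *Distributions for the extent and mass of high excursion clusters of smooth Gaussian random fields*, arXiv:2612.00704.

[CL] S.-S. Chern and R. K. Lashof, *On the total curvature of immersed manifolds*, Amer. J. Math. 79 (1957).

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[G] D. Gayet, *Asymptotic topology of excursion and nodal sets of Gaussian random fields*, arXiv:2104.05276. Numbering and comments refer to the April 2021 version.

[GW] D. Gayet and J.-Y. Welschinger, *Betti numbers of random real hypersurfaces and determinants of random symmetric matrices*, J. Eur. Math. Soc. 18 (2016).

[L] Z. Lin, *On the topology of Gaussian random zero sets*, arXiv:2205.01065.

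[S] P. Swerling, *Statistical properties of the contours of random surfaces*, IRE Trans. Inform. Theory 8 (1962).
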